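# A Lindeberg–Feller theorem for the randomness test for functional panels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokoszka, Reimherr and Wölfing test whether the $N$ cross-sections of a functional panel are iid with a portmanteau statistic built from $p$ estimated principal components. Their normal limit needs a fixed number $H$ of lags and an eigenvalue gap condition that forces $p=o(N^{1/6})$. We give necessary and sufficient conditions for asymptotic normality of the studentized statistic. They cover all dimensions up to $N-2$ and all $H=o(N)$, with no assumptions on moments or eigenvalues. For panels with bounded kurtosis we show, without eigenvalue gaps, that the original test is valid for $p=o(\sqrt N)$, and that this range is optimal. A different centering extends it to $p=o(N)$. For Gaussian panels the studentized test is valid in every nondegenerate dimension.

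## 1 Introduction

A *functional panel* is a sequence
$$\mathbf X_n=[X_{1,n},\dots,X_{I,n}]^\top,\qquad 1\le n\le N,$$
of vectors of square integrable curves. For example, $X_{i,n}$ may be the temperature curve at station $i$ in year $n$. The number $I$ and the law of $\mathbf X_n$ may depend on $N$. We study the hypothesis

$H_0$: $\mathbf X_1,\dots,\mathbf X_N$ are independent and identically distributed.

Kokoszka, Reimherr and Wölfing [15], henceforth KRW, project the $i$th series on $p(i)$ estimated functional principal components (EFPCs). They apply a portmanteau statistic $\widehat Q_N$ to the resulting $p=\sum_ip(i)$ scores. Their Theorem 1 states that $(\widehat Q_N-p^2H)/(p\sqrt{2H})$ is asymptotically standard normal when the number $H$ of lags is fixed, $p\to\infty$, $E\|X_{i,n}\|^4\le M$, and
$$N^{-1/2}p^{-1}\gamma_p^{-3}I^3\Gamma_N^{1/2}\to0.\tag{1}$$
Here $\gamma_p$ is the smallest eigenvalue of the covariance matrix of the population scores, and $\Gamma_N$ is a sum of squared reciprocal eigenvalue gaps. Condition (1) implies $p=o(N^{1/6})$, see Appendix B. Yet one of their applications retains 37 dimensions with $N=113$. They also leave open the case in which $H$ grows with $I$ and $p$.

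The statistic descends from those of Box and Pierce [4] and Hosking [14]. Hong [12] allowed $H=o(N)$ for a scalar series. For one functional series, the test is due to Gabrys and Kokoszka [11], and growing $H$ was studied by Horváth, Hušková and Rice [13].

Later work in high dimensions avoids standardizing by the inverse sample covariance matrix, and so permits $p>N$. Li et al. [17] treat sums of squared autocovariances under an independent components model. Feng, Liu and Ma [10] omit the diagonal terms of such sums. Closest to this paper, Chang, He, Li and Lin [5] prove joint normality of the diagonal and off-diagonal parts for fixed $H$ under moment conditions. They observe that, for elliptical data, the diagonal part can dominate when $p\gg\sqrt N$, and they discard it. Tests for panels that use no dimension reduction are given in [2] and [6]. None of these results covers $\widehat Q_N$, in which both the projections and the standardization are estimated.

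Our approach does not compare estimated components with population ones. The statistic depends on the data only through the hat matrix of the scores. Given the unordered sample, the rows and columns of this matrix are in uniformly random order. Conditioning of this kind goes back to Wald and Wolfowitz [18]. We determine exactly when the resulting permutation statistic is asymptotically normal. Sufficiency rests on a fourth moment theorem for permutations, which adapts the spectral method of Ledoux [16], Azmoodeh, Campese and Poly [1], and Döbler, Vidotto and Zheng [9]. Necessity is proved by size biasing.

Section 2 states the results. Section 3 shows that they are sharp and compares them with the simulations of KRW. The proofs are in Appendices A and B.

## 2 Testing procedure

### 2.1 Assumptions and large sample results

Let $\widehat{\mathcal V}$ be a finite-dimensional subspace of $(L^2)^I$, chosen by a measurable rule that ignores the order of the observations. The span of the first $p(i)$ EFPCs of each series is an example. So is the subspace selected by the two 85% rules in Section 2.3 of KRW.

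Let $P$ be the orthogonal projection of $\mathbb R^N$ onto
$$\{(\langle\mathbf X_n-\bar{\mathbf X},w\rangle)_{n\le N}:w\in\widehat{\mathcal V}\},$$
and let $q$ be its rank. If $\widehat{\mathbf C}_h$ is the lag $h$ sample autocovariance matrix of the centered scores, with divisor $N$, then
$$\widehat Q_N=N\sum_{h=1}^H\big\|\widehat{\mathbf C}_0^{-1/2}\widehat{\mathbf C}_h\widehat{\mathbf C}_0^{-1/2}\big\|^2=N\sum_{h=1}^H\sum_{n,m\le N-h}P_{nm}P_{n+h,m+h}.$$
Matrix norms are Frobenius norms unless stated otherwise, and inverses are generalized inverses. The test implemented by KRW uses
$$T_N=\frac{\widehat Q_N-q^2Ha_N}{q\sqrt{2Ha_N}},\qquad a_N=1-\frac{H+1}{2N}.$$

Put $J=\mathrm{Id}-N^{-1}\mathbf 1\mathbf 1^\top$, $\theta=q/(N-1)$, $B=P-\theta J$, and
$$d_n=B_{nn}=P_{nn}-\frac qN,\qquad \kappa=\sum_nd_n^2,\qquad v=\|B\|^2=q(1-\theta),\qquad \sigma^2=H(2v^2+N\kappa^2).$$
The studentized statistic is
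$$W_N=\frac N\sigma\sum_{h=1}^H\sum_{n,m\le N-h}B_{nm}B_{n+h,m+h}=\frac{\widehat Q_N-\mu_N-e_N}{\sigma}.\tag{2}$$
Expanding $P=\theta J+B$ shows that
$$\mu_N=N\theta^2\sum_{h=1}^H\Big(N-h-1+\frac{h^2}{N^2}\Big),\qquad e_N=-\theta\sum_F\Big(N\sum_{n\in F}d_n+\sum_{n,m\in F}B_{nm}\Big).$$
Here $F$ runs over the $2H$ sets $\{1,\dots,h\}$ and $\{N-h+1,\dots,N\}$, $h\le H$. Thus $e_N$ is an end correction. When $B=0$ we set $W_N=0$.

**Assumption 1.** $H=H_N$ is nonrandom, $H/N\to0$, and $Hv\overset P\to\infty$.

Since $v$ is within a factor two of $\min(q,N-1-q)$, every $1\le q\le N-2$ is allowed. Define
$$L(\varepsilon)=\frac{\sqrt{HN}}{\sigma}\sum_nd_n^2\,1\{Nd_n^2>\varepsilon\sigma\},\qquad \beta=\sum_{n\ne m}B_{nm}^4.$$

**Theorem 1.** *Under $H_0$ and Assumption 1, $W_N\overset{\mathcal D}\to\mathcal N(0,1)$ if and only if*

(L1) $L(\varepsilon)\overset P\to0$ *for every* $\varepsilon>0$, *and*

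(L2) $N\beta/\sigma^2\overset P\to0$.

*If $v/(NH)\overset P\to0$, then* (L1) *implies* (L2).

Thus the leverages $P_{nn}$ alone decide the question whenever $q=o(N)$ or $H\to\infty$. If $v\sqrt H/N\to\infty$, both conditions hold automatically, because $|d_n|\le1$ and $\beta\le v$. The test is then valid for every distribution of the data.

If $H$ is fixed and $(N-q)/\sqrt N\to\infty$, Lemma 5 gives $e_N=o_P(\sigma)$. Theorem 1 is then a statement about $(\widehat Q_N-\mu_N)/\sigma$. The same lemma shows that $W_N\ge-Cv\sqrt H$. Hence, for nonrandom $q$, no normal limit is possible without $Hv\to\infty$.

The next theorem concerns the normalization of KRW.

**Theorem 2.** *Under $H_0$ and Assumption 1, $T_N\overset{\mathcal D}\to\mathcal N(0,1)$ provided that*
$$q\sqrt H/N+\sqrt N\kappa/q+H^2\kappa/N\overset P\to0.$$

Dropping the diagonal terms, as in [10] and [5], gives
$$W_N^\circ=\frac N{v\sqrt{2H}}\sum_{h=1}^H\ \sum_{n\ne m\le N-h}B_{nm}B_{n+h,m+h}.$$

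**Theorem 3.** *Under $H_0$ and Assumption 1, $W_N^\circ\overset{\mathcal D}\to\mathcal N(0,1)$ provided that, for every $\varepsilon>0$,*
$$q^{-1}\sum_nP_{nn}1\{NP_{nn}^2>\varepsilon q\}\overset P\to0.$$

We now turn to conditions on the population. Let $\lambda_{i,1}\ge\lambda_{i,2}\ge\dots$ be the eigenvalues of the covariance operator of the $i$th series. Ties are allowed.

**Assumption 2.** $\widehat{\mathcal V}$ is spanned by the first $p(i)$ EFPCs of each series, where the $p(i)$ are nonrandom and $\lambda_{i,p(i)}>0$. With $\mathbf X=\mathbf X_1-E\mathbf X_1$, there is a $K\ge1$, independent of $N$, such that for all $w=(w_1,\dots,w_I)$:

(a) $E\langle\mathbf X,w\rangle^4\le K(E\langle\mathbf X,w\rangle^2)^2$;

(b) $\sum_iE\langle X_i,w_i\rangle^2\le K\,E\langle\mathbf X,w\rangle^2$;

(c) $\sum_i\sum_{j>p(i)}\lambda_{i,j}/\lambda_{i,p(i)}\le Kp$.

Part (a) bounds the kurtosis, part (b) excludes nearly collinear series, and part (c) asks for regular decay of the eigenvalues.

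**Theorem 4.** *Assume $H_0$.*

(i) *If Assumption 2 holds, $pH\to\infty$ and $p^2+pH=o(N)$, then $T_N\overset{\mathcal D}\to\mathcal N(0,1)$.*

(ii) *If Assumption 2 holds, $pH\to\infty$ and $p+H=o(N)$, then $W_N^\circ\overset{\mathcal D}\to\mathcal N(0,1)$.*

(iii) *Let $\mathbf X_n$ be Gaussian with arbitrary covariance, and let $\widehat{\mathcal V}$ be a function of the sample covariance operator. Then Assumption 1 alone implies $W_N\overset{\mathcal D}\to\mathcal N(0,1)$. If also $H$ is fixed and $q/N\overset P\to c\in[0,1)$, then*
$$T_N\overset{\mathcal D}\to\mathcal N\big(c\sqrt{H/2},\,(1-c)^2\big).\tag{3}$$

KRW state their theorem for mean zero data and uncentered scores. Denote that statistic by $\widehat Q_N^0$. The following consequence of Theorem 2 contains their Theorem 1.

**Proposition 1.** *Assume $H_0$, $E\mathbf X_n=0$, $H$ fixed and $p\to\infty$. If either the assumptions of KRW hold, or Assumption 2 holds with $p=o(\sqrt N)$, then $(\widehat Q_N^0-p^2H)/(p\sqrt{2H})\overset{\mathcal D}\to\mathcal N(0,1)$.*

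We do not treat $H$ proportional to $N$. For non-Gaussian panels with $q$ proportional to $N$ and $H$ fixed, we give the criterion of Theorem 1 but no population condition.

### 2.2 Case of $I=1$ (a single functional series)

Here Assumption 2(b) is void. Part (a) holds if the Karhunen–Loève scores are independent with bounded kurtosis. Part (c) holds if $\lambda_j\asymp j^{-a}$ with $a>1$, or if $\lambda_j\asymp e^{-aj}$ with $a>0$.

The single-series condition of KRW requires $p=o(N^{1/(6a+4)})$ in the first case and $p=O(\log N)$ in the second. In both cases, Theorem 4 allows $p=o(\sqrt N)$ for $T_N$ and $p=o(N)$ for $W_N^\circ$. For the eigenvalues of Brownian motion, the range of KRW is $p=o(N^{1/16})$.

### 2.3 Details of implementation

1. Compute the centered scores and reduce their dimension as in steps 1–5 of KRW.
2. Form the hat matrix $P$ of the retained scores, and from it $B$, $v$, $\kappa$ and $\sigma$.
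3. Evaluate $W_N$ or $W_N^\circ$. This takes $O(HN^2)$ operations.
4. Reject at level $\alpha$ if the statistic exceeds $\Phi^{-1}(1-\alpha)$.

## 3 Examples and finite sample performance

### 3.1 Sharpness

Fix $H$ and a function $e$ of norm one. Let $I=p$, $p(i)=1$ and $X_{i,n}=R_n\xi_{i,n}e$. The $\xi_{i,n}$ are iid standard normal, and the $R_n>0$ are iid and independent of them.

In both examples below, $p\asymp\sqrt N$, $R_n$ takes two values, and Assumption 2 holds. The singular values of a $k\times p$ standard Gaussian matrix lie within $\sqrt k\pm(\sqrt p+t)$ with probability at least $1-2e^{-t^2/2}$ [7]. Applied to the two groups of observations, this shows that $\widehat{\mathbf C}_0-\mathrm{Id}\to0$ in operator norm. Consequently $P_{nn}=(1+o_P(1))pR_n^2/N$ uniformly in $n$.

**Example 1.** Let $R_n^2$ equal $1/2$ or $3/2$ with equal probabilities, and let $p/\sqrt N\to a>0$. Then $\kappa\to a^2/4$ and $\max_nNd_n^2=O_P(1)$, so (L1) holds. Theorem 1 gives
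$$T_N\overset{\mathcal D}\to\mathcal N(0,\,1+a^2/32).$$
The range $p=o(\sqrt N)$ in Theorem 4(i) is therefore optimal, even when all moments exist.

**Example 2.** Let $p=\lceil\sqrt N\rceil$. Let $R_n^2=N^{1/4}$ with probability $N^{-1/2}$, and $R_n^2=1$ otherwise. About $\sqrt N$ observations have $d_n\sim N^{-1/4}$, so $\kappa\to1$ and $\sigma^2\sim3HN$. Then $L(\varepsilon)\to1/\sqrt3$ for small $\varepsilon$. By Theorem 1, $W_N$ does not converge to $\mathcal N(0,1)$. By Theorem 4(ii), $W_N^\circ$ does.

### 3.2 Comparison with reported empirical sizes

KRW simulate Gaussian panels that mimic their precipitation data. They do not report the simulated values of $q$, so we use the ratio $c=37/113$ from the data. Formula (3) then reproduces the drift in size seen in their Table 2 for $N=120$ and nominal level 5%.

| $H$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| Size predicted by (3) | 0.032 | 0.039 | 0.047 | 0.055 |
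| Size reported by KRW | 0.033 | 0.041 | 0.048 | 0.058 |

## Appendix A. Proof of Theorems 1, 2 and 3

Lemma 1 bounds moments under a random permutation, and Lemma 2 is the central limit theorem. Lemmas 3 and 4 verify its hypotheses for the diagonal and off-diagonal parts of (2). Lemma 5 collects properties of $B$, and Lemma 6 is used for necessity.

Let $\mathcal S$ be the $\sigma$-field generated by the symmetric functions of the sample. Given $\mathcal S$, the matrix $P$ is distributed as $(P_{\pi(n)\pi(m)})$, where $\pi$ is a uniform permutation. Unless stated otherwise, we therefore take $P$ nonrandom and $\pi$ random. The limit statements below hold for arbitrary sequences of matrices, so the $o(1)$ terms are uniform. By the subsequence principle, a sufficient condition for nonrandom $P$ remains sufficient when it holds in probability.

We write $\eta=H/N\to0$ and call the arguments of $\pi$ *positions*. A symmetric matrix is *centered* if its rows sum to zero. Put $\|A\|_*=\max(\|A\|,|\operatorname{tr}A|)$.

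**Lemma 1.** *Let $Y=\prod_{e=1}^kA^e_{\pi(a_e)\pi(b_e)}$, where the $A^e$ are centered and $a_e=b_e$ is allowed. If $Y$ involves $j$ distinct positions, then*
$$|EY|\le C_kN^{-j}\prod_e\|A^e\|_*.$$
*If $Y$ is multiplied by a function of the values at some of its positions, the bound is multiplied by the $\ell^2$ norm of that function. The bound for $Y$ also holds given the values at a bounded number of positions, with $j$ counting only the remaining, free, positions.*

*Proof.* The expectation is $O(N^{-j})$ times a sum over $j$ distinct values. Inclusion–exclusion turns this into a bounded number of unrestricted sums, in which some variables are identified with each other or with given values.

If a variable occurs in only one factor, that factor is a matrix, and summation gives zero or its trace. After these variables are removed, each variable occurs in at least two factors. Sum over them one at a time, using
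$$\sum_x\prod_e|a_e(x)|\le\prod_e\Big(\sum_xa_e(x)^2\Big)^{1/2},\tag{4}$$
which holds for two or more factors. The result is at most the product of the $\ell^2$ norms of the factors. Identifying or fixing variables does not increase these norms. ∎

For functions of $\pi$, let $\Delta_{ab}F(\pi)=F(\pi\circ(ab))-F(\pi)$ and
$$\mathcal LF=-\frac1N\sum_{a<b}\Delta_{ab}F,\qquad\Gamma(F,G)=\frac1{2N}\sum_{a<b}\Delta_{ab}F\,\Delta_{ab}G.$$
Then $E[G\mathcal LF]=E\Gamma(F,G)$ and $2\Gamma(F,G)=F\mathcal LG+G\mathcal LF-\mathcal L(FG)$.

Consider a sum $F=\sum_{|S|=k}Y_S$, where $Y_S$ depends only on $\pi|_S$. We say that $F$ is *of order $k$* if
$$EF^2=O(1),\qquad EF^2-\sum_SEY_S^2\to0,\qquad\|(\mathcal L-k)F\|_4\to0.$$
A quadruple $(S_1,\dots,S_4)$ is *regular* if it consists of two disjoint sets, each occurring twice. Let $\delta(F)$ be the sum of $|EY_{S_1}Y_{S_2}Y_{S_3}Y_{S_4}|$ over all other quadruples.

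**Lemma 2.** *Let $F$ be of order 2 and $G$ of order 4. Then $EFG\to0$. If also $\delta(F)+\delta(G)\to0$ and $EF^2+EG^2\to1$, then $F+G\overset{\mathcal D}\to\mathcal N(0,1)$.*

*Proof.* The first claim follows from $E[G\mathcal LF]=E[F\mathcal LG]$.

*Spectrum.* Let $\mathcal F_l$ be the span of the functions depending on at most $l$ positions. It is invariant under the self-adjoint operator $\mathcal L$. If $Y$ depends on $\pi|_S$, $|S|=l$ and $a\in S$, then $Y+\sum_{b\notin S}Y(\pi\circ(ab))\in\mathcal F_{l-1}$. So, modulo $\mathcal F_{l-1}$,
$$N\mathcal LY=l(N-l+1)Y-\sum_{a<b\in S}\Delta_{ab}Y.$$
The last operator is self-adjoint on the functions of $\pi|_S$ and has norm at most $l(l-1)$. Let $\Pi_l$ be the projection onto $\mathcal F_l\ominus\mathcal F_{l-1}$. It follows that
$$\mathcal L=\sum_{l\le8}l\,\Pi_l+O(1/N)\quad\text{on }\mathcal F_8.\tag{5}$$
(The exact spectrum is computed in [8].)

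*One order.* Let $X$ be $F$ or $G$, of order $k$. For disjoint sets, $EY_S^2Y_{S'}^2\le(1+C/N)EY_S^2\,EY_{S'}^2$. Hence $EX^4\le3(EX^2)^2+o(1)$.

Let $X_{ab}$ be the sum of the $Y_S$ with $S\cap\{a,b\}\ne\emptyset$. Then $\|\Delta_{ab}X\|_4\le2\|X_{ab}\|_4$. A quadruple contributes to $EX_{ab}^4$ for at most $kN$ pairs $\{a,b\}$, and a regular quadruple for at most $k^2$ pairs. Therefore
$$\mathcal R(X):=\frac1{2N}\sum_{a<b}E(\Delta_{ab}X)^4\le C(\delta(X)+1/N)\to0.$$
The identity $3(x^2-y^2)^2=4(x-y)(x^3-y^3)-(x-y)^4$ gives
$$E[X^2\mathcal LX^2]=\tfrac43E[X^3\mathcal LX]-\tfrac13\mathcal R(X)=\tfrac{4k}3EX^4+o(1).$$
As $X^2\in\mathcal F_{2k}$, (5) yields
$$\sum_{l=0}^{2k}(2k-l)\|\Pi_lX^2\|_2^2=\tfrac{2k}3EX^4+o(1)\le2k(EX^2)^2+o(1).$$
The term $l=0$ equals $2k(EX^2)^2$. So $\Pi_lX^2\to0$ for $0<l<2k$, and
$$\Gamma(X,X)-kEX^2\to0\quad\text{in }L^2.$$

*Two orders.* Since $F^2\in\mathcal F_4$, the last step gives $EF^2G^2=EF^2EG^2+o(1)$. Expanding $\Delta_{ab}(F^2G)$ gives
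$$E[F^2G\,\mathcal LG]=E[F^2\Gamma(G,G)]+2E[FG\,\Gamma(F,G)]+o(1).$$
The omitted terms come from $F\Delta F(\Delta G)^2$, $G\Delta G(\Delta F)^2$ and $(\Delta F)^2(\Delta G)^2$. They tend to zero by the Cauchy–Schwarz inequality, because $\mathcal R(F)+\mathcal R(G)\to0$.

The left side and the first term on the right both equal $4EF^2EG^2+o(1)$. So $E[FG\,\Gamma(F,G)]\to0$. Now $2\Gamma(F,G)=(6-\mathcal L)(FG)+o(1)$ in $L^2$, and $FG\in\mathcal F_6$. By (5),
$$\|(6-\mathcal L)(FG)\|_2^2\le6E[FG\,(6-\mathcal L)(FG)]+o(1)\to0.$$
Thus $\Gamma(F,G)\to0$ in $L^2$.

*Conclusion.* Put $W=F+G$ and $\widetilde W=F/2+G/4$. In $L^2$, $\mathcal L\widetilde W-W\to0$ and $\Gamma(W,\widetilde W)\to1$. Taylor's formula gives, locally uniformly in $t$,
$$E[We^{itW}]=E\Gamma(e^{itW},\widetilde W)+o(1)=itEe^{itW}+O(\mathcal R(W)^{1/2})+o(1).$$
The characteristic function of $W$ therefore satisfies $\varphi'(t)=-t\varphi(t)+o(1)$, and so converges to $e^{-t^2/2}$. ∎

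In the next two lemmas each set $S$ carries a vector $z_S\in\mathbb R^N$, equal to $\pm1$ on $S$ and zero elsewhere. The *rank* of a quadruple is the rank of its four vectors. An irregular quadruple of rank at most two is of one of two types:

- (A) One set occurs exactly three times.
- (B) The quadruple splits into two pairs of intersecting sets, and the two pairs have the same union.

This is clear if at most two different sets occur. If three or more occur, any two different ones span the same plane, so their union contains the others. They also intersect, since otherwise a third set would have $2k$ elements.

From $|Y_1Y_2Y_3Y_4|\le Y_1^2Y_2^2+Y_3^2Y_4^2$, type (B) contributes to $\delta$ at most a constant times
$$\Sigma=\sum_{S\cap S'\ne\emptyset}EY_S^2Y_{S'}^2.$$

**Lemma 3.** *Let $g$ be centered with $\|g\|_*\le2\eta^{-1/2}$, and let $U(g)=\sum_{0<m-n\le H}g_{\pi(n)\pi(m)}$. Then $U(g)$ is of order 2, $EU(g)^2=\eta\sum_{i\ne j}g_{ij}^2+o(1)$, and*
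$$\delta(U(g))\le C\Big(\eta+\max_{i,j}g_{ij}^2+\eta\max_i\sum_jg_{ij}^2\Big).$$

*Proof.* Let $z_{\{n,m\}}$ be $1$ at $n$ and $-1$ at $m$. There are at most $CN^{j-r}H^r$ pairs or quadruples of rank $r$ with $j$ distinct positions. By Lemma 1, distinct pairs contribute $O(\eta)$ to $EU^2$, which gives the formula for $EU^2$. Likewise, quadruples of rank at least three contribute $O(\eta)$ to $\delta$.

For type (A), use $g_{ij}^2$ as the extra function in Lemma 1. The contribution is at most $C\eta^{1/2}\max|g_{ij}|$. Also,
$$\Sigma\le C\eta\sum_{i,j}g_{ij}^4+C\eta^2\sum_i\Big(\sum_jg_{ij}^2\Big)^2.$$
These estimates give the bound on $\delta$.

Since $g$ is centered,
$$N(\mathcal L-2)U=-2U+\sum_nc_ng_{\pi(n)\pi(n)},\qquad0\le c_n\le2H.$$
By Lemma 1, the right side has $L^4$ norm at most $CH\|g\|_*=o(N)$. ∎

Now let $A$ be centered, with trace zero and operator norm at most one. Put $\rho_i=\sum_jA_{ij}^2$ and
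$$v_A=\sum_i\rho_i,\qquad\kappa_A=\sum_iA_{ii}^2,\qquad\alpha_A=\sum_i\rho_i^2,\qquad\beta_A=\sum_{i\ne j}A_{ij}^4.$$
A *term* is a triple $t=(n,m,h)$ with $n<m\le N-h$ and $1\le h\le H$. Its *lag pairs* are $\{n,n+h\}$ and $\{m,m+h\}$, and its *support* is their union. Let $Y_t=A_{\pi(n)\pi(m)}A_{\pi(n+h)\pi(m+h)}$. For a number $\tau\ge v_A$, set
$$V(A)=\frac{2N}{\tau\sqrt H}\sum_{m\ne n+h}Y_t,\qquad Z(A)=\frac{2N}{\tau\sqrt H}\sum_{m=n+h}Y_t.$$

**Lemma 4.** *If $\kappa_A/\tau\to0$ and $\alpha_A/\tau^2\to0$, then $EZ(A)^2\to0$, $V(A)$ is of order 4, $EV(A)^2=2v_A^2/\tau^2+o(1)$, and*
$$\delta(V(A))\le o(1)+\frac CH\Big(\frac1{\tau^2}+\frac{N\alpha_A^2}{\tau^4}+\frac{N\beta_A}{\tau^2}+\frac{N^2\beta_A^2}{\tau^4}\Big).$$

*Proof.* The *weight* of a family of tuples of terms is the sum of $N^{-j}$ over the family, where $j$ is the number of distinct positions in the tuple.

*Second moments.* In $Z$, pairs of different terms have weight $O(HN^{-3})$, and each term has $EY_t^2\le C\alpha_AN^{-3}$. By Lemma 1, $EZ^2\le C(\alpha_A/\tau^2+1/N)\to0$.

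In $V$ there are $(1+o(1))HN^2/2$ terms. Any three positions of a term, with their roles, determine it. At most two terms share a support, and at most $NH^2$ supports carry two terms. Direct counting gives the following weights for pairs of terms.

| Common positions | Number of pairs | Weight |
|---|---|---|
| none | $O(N^4H^2)$ | $O(H^2N^{-4})$ |
| one | $O(N^3H^2)$ | $O(H^2N^{-4})$ |
| two, not a lag pair of both terms | $O(N^2H^2)$ | $O(H^2N^{-4})$ |
| two, a lag pair of both terms | $O(N^3H)$ | $O(HN^{-3})$ |
| three | $O(N^2H)$ | $O(HN^{-3})$ |
| four | $O(N^2H)$ | $O(HN^{-2})$ |

By Lemma 1, different supports contribute $O(1/N)$ to $EV^2$. Different terms with the same support contribute $O(\eta)$. Finally,
$$EY_t^2=(1+o(1))N^{-4}\big(v_A^2+O(\kappa_Av_A+\alpha_A)\big).$$
This proves the formula for $EV^2$ and the first two requirements of order 4.

*The generator.* Since $A$ is centered, the sum of $Y_t(\pi\circ(ab))$ over the positions $b$ outside the support reduces to a sum over $b$ inside it. Hence $N(\mathcal L-4)Y_t$ is a fixed linear combination of products of two entries of $A$. In each product the four arguments of $Y_t$ are permuted, or one of them is replaced by another.

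Each such product involves at least three positions of $t$. These include a lag pair and determine $t$. So at most $CHN^{j-1}$ quadruples of such products involve $j$ distinct positions. Lemma 1 gives $\|(\mathcal L-4)V\|_4^4\le C\eta v_A^4/(H^2\tau^4)\to0$.

*Rank at least three.* We must compare sums of $|EY_{t_1}\cdots Y_{t_4}|$ with $H^2N^{-4}\tau^4$. Let $z_S$ be $1$ at $n$ and $m+h$, and $-1$ at $m$ and $n+h$.

Fix a pattern of coincidences among the 16 positions, with $j$ distinct positions and rank $r$. The positions satisfy $r$ independent linear equations. Let $f\ge1$ be the rank of the four lags, regarded as linear forms on the solution space. A solution is determined by $f$ lags and $j-r-f$ positions. So the pattern has weight at most
$$N^{-r}\eta^f=H^2N^{-4}\cdot N^{2-r}\eta^{f-2}.$$
If $r=4$, or if $r=3$ and $f\ge2$, Lemma 1 bounds its contribution to $\delta$ by $C/N$.

Let $r=3$ and $f=1$, so that $N^{2-r}\eta^{f-2}=1/H$. The solutions with all lags zero form a space of dimension $j-4$. They are the vectors that are constant on the components of the graph of lag pairs. This graph thus has $j-4$ components, each with at least two vertices, and so $j\le8$. Consider a nonzero unrestricted sum from the proof of Lemma 1. There are three cases.

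1. Some factor is a diagonal entry. Then (4) bounds the sum by $\kappa_A^{1/2}v_A^{7/2}$.
2. No factor is diagonal, and some variable lies in $l\ge3$ factors. Summing over this variable last gives the bound $v_A^{(8-l)/2}\sum_i\rho_i^{l/2}\le\alpha_A^{1/2}v_A^3$.
3. Otherwise there are eight variables, each in two factors. Then there are four disjoint lag pairs, each used by two terms. As $r=3$, the terms join these pairs in a 4-cycle. The sum equals $(\operatorname{tr}A^4)^2\le v_A^2$.

The contribution to $\delta$ is therefore at most $o(1)+C/(H\tau^2)$.

*Rank at most two.* For type (A), use the product of two of the three terms with equal support as the extra function in Lemma 1. Its $\ell^2$ norm over distinct values is at most $\beta_A$. By the table, the contribution is at most $C(N/H)\beta_Av_A^2/\tau^4\le CN\beta_A/(H\tau^2)$.

For type (B), we bound the sum of $Y_t^2Y_{t'}^2$ over distinct values. It is at most $\alpha_Av_A^2$ in rows two and three of the table. In rows four and five, two common positions lie in different factors of $Y_t$ and also in different factors of $Y_{t'}$. The sum is then at most $\alpha_A^2$. In row six it is at most $\beta_A^2$. Hence
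$$\Sigma\le C\tau^{-4}\big(\alpha_Av_A^2+N\alpha_A^2/H+N^2\beta_A^2/H\big).\qquad∎$$

We apply these lemmas with $A=B$ and $\tau=\sigma/\sqrt H$. Note that $v\ge1/2$ when $B\ne0$. Replacing $P$ by $J-P$ changes only the sign of $B$. In statements about $W_N$ we may therefore assume $\theta\le1/2$, so that $q/2\le v\le q$.

Put $D_{ij}=Nd_id_j/\sigma$. The matrix $D$ is centered, $\|D\|=\operatorname{tr}D\le\eta^{-1/2}$, and
$$W_N=U(D)+V(B)+Z(B).$$
Let $D^M=J\,(D_{ij}1\{|D_{ij}|\le M\})\,J$, so that $\|D^M\|_*\le2\eta^{-1/2}$. Define
$$\Lambda(\varepsilon)=\eta\sum_{i,j}D_{ij}^21\{|D_{ij}|>\varepsilon\}\le1,\qquad\phi=\sqrt{HN}\max_id_i^2/\sigma.$$

**Lemma 5.** *The following hold.*

1. $L(\varepsilon)^2\le\Lambda(\varepsilon)\le2L(\varepsilon)$ *and* $\phi\le L(M)+M\sqrt\eta$. *Both $\eta\sum_iD_{ii}^2$ and $\eta\max_i\sum_jD_{ij}^2$ are at most $\phi$.*
2. $\kappa\le\tau/\sqrt N$ *and* $\alpha_B\le\kappa+v^2/N$.
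3. *For every $\varepsilon\ge0$,* $N\beta/\tau^2\le C\big(\Lambda(\varepsilon)+\varepsilon\sqrt H+v/N+N^{-1/2}\big)$.
4. $E|U(D)-U(D^M)|\le C\Lambda(M)/M$.
5. $E(U(D^M)+V(B))^2\le1-\Lambda(M)+o(1)$ *and* $EW_N^2\le1+o(1)$.
6. $Ee_N^2\le C\theta^2H^3(N\kappa+Hv/N^2)$ *and* $W_N\ge-Cv\sqrt H$.

*Proof.* 1. The inequality $N|d_id_j|>\varepsilon\sigma$ holds if both $Nd_i^2$ and $Nd_j^2$ exceed $\varepsilon\sigma$, and only if one of them does. All the claims now follow from $\sqrt{HN}\kappa\le\sigma$.

2. The first bound is immediate. From $B^2=(1-2\theta)B+\theta(1-\theta)J$ we get $\rho_i=(1-2\theta)d_i+v/N$, and $\sum_id_i=0$.

3. We have $P_{ij}^2\le P_{ii}P_{jj}\le|d_id_j|+(q/N)(P_{ii}+P_{jj})$. Considering which summand is larger,
$$P_{ij}^4\le\min\big(4d_i^2d_j^2,\ 2P_{ij}^2|d_id_j|\big)+2(q/N)P_{ij}^2(P_{ii}+P_{jj}).$$
Use the first entry of the minimum when $|D_{ij}|>\varepsilon$, and the second otherwise. Since $\sum_jP_{ij}^2=P_{ii}$,
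$$N\sum_{i,j}P_{ij}^4\le4\tau^2\Lambda(\varepsilon)+2\varepsilon\sigma q+4q(q^2/N+\kappa).$$
It remains to note that $B_{ij}=P_{ij}+\theta/N$ for $i\ne j$.

4. Multiplying by $J$ on both sides increases the entrywise $\ell^1$ norm at most fourfold. So the expectation is at most $C\eta\sum|D_{ij}|1\{|D_{ij}|>M\}$.

5. By part 2, Lemma 4 applies. Combine it with Lemmas 2 and 3 and with $\eta\|D^M\|^2\le N\kappa^2/\tau^2-\Lambda(M)$.

6. For $|F|\le H$ we have $E(\sum_{n\in F}d_{\pi(n)})^2\le H\kappa/N$. Lemma 1 gives $E(\sum_{n\ne m\in F}B_{\pi(n)\pi(m)})^2\le CH^2v/N^2$. These prove the first bound. For the second, let $S_h$ be the shift matrix, with ones at $(n,n+h)$. Then
$$\mu_N+e_N=N\sum_h\big[\theta\operatorname{tr}(PS_hJS_h^\top)+\theta\operatorname{tr}(PS_h^\top JS_h)-\theta^2\|JS_hJ\|^2\big]\le2N\theta qH,$$
while $\widehat Q_N\ge0$. ∎

**Proof of Theorem 1, sufficiency.** Lemma 5(3) proves the last sentence of the theorem. It also shows that $N\beta\le C\tau^2$ always. By Lemma 4 and Lemma 5(2),
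$$\delta(V(B))\le o(1)+C(\sigma^{-2}+N\beta/\sigma^2)\to0.$$
By (L1), we can choose $\varepsilon_N\to0$ with $\Lambda(\varepsilon_N)/\varepsilon_N\to0$. Let $g=D^{\varepsilon_N}$. Then $W_N-U(g)-V(B)\to0$ in $L^1$.

We have $\phi\to0$, $\max|g_{ij}|\le4\varepsilon_N$ and $\eta\max_i\sum_jg_{ij}^2\le4\phi$. So $\delta(U(g))\to0$. Moreover, $\eta\|g-D\|^2\le\Lambda(\varepsilon_N)$ and $\eta\sum_iD_{ii}^2\le\phi$, whence $EU(g)^2=N\kappa^2/\tau^2+o(1)$. Since $N\kappa^2+2v^2=\tau^2$, Lemma 2 applies. ∎

**Lemma 6.** *Let $\sigma\to\infty$, and let $F$ be a set of boundedly many positions. Let $W_F$ be the sum of those summands of $W_N$ whose positions all lie in $F$. Then, uniformly, $E[W_N\mid\pi|_F]=W_F+o(1)$.*

*Proof.* We count the summands with $j\ge1$ positions outside $F$. In $U(D)$ there are $O(HN^{j-1})$. By Lemma 1 they contribute $O(\eta^{1/2})$.

In $V(B)$ with $j\ge3$, and in $Z(B)$ with $j\ge2$, there are $O(HN^{j-2})$. They contribute $O(Hv/(N\sigma))=o(1)$.

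In the remaining cases there are $O(N^{j-1})$. Here each unrestricted sum in the proof of Lemma 1 is zero, a product of two entries of $B$, or an entry of $B^2$. It is thus bounded by one, and the contribution is $O(1/\sigma)$. ∎

**Proof of Theorem 1, necessity.** Let $P$ be random again. Suppose that $W_N\to\mathcal N(0,1)$ but (L1) or (L2) fails. Then, for some $\varepsilon,c>0$ and along a subsequence, the event $\Lambda(\varepsilon)+N\beta/\sigma^2>c$ has probability greater than $c$.

By Lemma 5(5), $E[W_N^2\mid\mathcal S]\le1+o(1)$ uniformly. Fatou's lemma then gives $EW_N^2\to1$. Hence $E[W_N^2\mid\mathcal S]\to1$ in probability, and $W_N^2$ is uniformly integrable. For some $x_N\to\infty$, the sum
$$\sum_{x=1}^{x_N}e^{x^2/4}E[W_N^21\{|W_N|>x\}\mid\mathcal S]$$
therefore has bounded expectation. By Markov's inequality we can select one outcome for each $N$. This gives nonrandom projections with $\sigma\to\infty$, $\Lambda(\varepsilon)+N\beta/\sigma^2>c$, and
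$$EW_N^2\to1,\qquad\limsup_NE[W_N^21\{|W_N|>x\}]\le Ce^{-x^2/4}\quad(x=1,2,\dots).\tag{6}$$
We show that (6) implies (L1) and (L2), which is a contradiction.

*Step 1: very large entries of $D$.* Let $M_N\to\infty$. By Lemma 5(4), $W_N-U(D^{M_N})-V(B)\to0$ in $L^1$. By Lemma 5(5), for each $x$,
$$E\min(W_N^2,x^2)\le1-\Lambda(M_N)+o(1).$$
Now (6) forces $\Lambda(M_N)\to0$. Hence $\lim_{M\to\infty}\limsup_N\Lambda(M)=0$. Taking $M_N=\eta^{-1/4}$ in Lemma 5(1) gives $\phi\to0$.

*Step 2: size biasing.* A *configuration* is an event that prescribes the values of $\pi$ on one or two lag pairs. Given a family of configurations of the same size, let $K$ be the number that occur. Call an $m$-tuple of configurations *admissible* if its prescribed values are distinct and its lag pairs are more than $H$ apart. Suppose that:

(a) $EK\to c_0\in(0,\infty)$, and for each $m$ the proportion of admissible $m$-tuples tends to one;

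(b) given the values at $8m$ or fewer positions, the conditional mean of $K$ is at most $Cm^2$ for large $N$.

Let $K_m$ count the admissible tuples that occur. By (a), $EK_m\to c_0^m$. Iterating (b) gives $EK_m^2\le EK^{2m}\le(Cm^2)^{2m}$. Split at $|W_N|=x=\lceil m^{3/4}\rceil$ and use (6). As $m\to\infty$,
$$\limsup_N\frac{|E[W_NK_m]|}{EK_m}\le x+Ce^{-x^2/8}(Cm^2)^m=o(m).$$
By Lemma 6, the ratio $E[W_NK_m]/EK_m$ equals, up to $o(1)$, the average of $W_F$ over admissible tuples, where $F$ is the set of prescribed positions. So this average cannot grow linearly in $m$.

*Step 3: proof of* (L1). Suppose that (L1) fails. By Step 1, along a subsequence, $\Lambda(\varepsilon)-\Lambda(M)$ is bounded away from zero for some fixed $\varepsilon$ and $M$. The diagonal of $D$ contributes at most $\phi$ to this difference. So there is a set $\mathcal E$ of $\lceil c_0/\eta\rceil$ ordered pairs $i\ne k$ on which $D_{ik}$ has one sign and $\varepsilon<|D_{ik}|\le M$. Each index belongs to at most $2\phi/(\varepsilon^2\eta)=o(|\mathcal E|)$ of these pairs.

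Take the configurations $\{\pi(n)=i,\ \pi(n+h)=k\}$ with $(i,k)\in\mathcal E$ and $h\le H$. Then (a) holds. Configurations with zero, one or two given positions contribute $O(1)$, $O(m)$ and $O(m^2)$ to the conditional mean of $K$, so (b) holds. For an admissible tuple,
$$W_F=\sum_{a=1}^mD_{i_ak_a}+\frac N\sigma\sum_{a\ne b}1\{h_a=h_b\}B_{i_ai_b}B_{k_ak_b}.$$
The first sum has constant sign and absolute value at least $m\varepsilon$.

Put $\ell_i=|d_i|+q/N$. Then $|B_{ij}|\le2\sqrt{\ell_i\ell_j}$, and $N\ell_i\ell_k\le M\sigma+3q\le C\sigma$ on $\mathcal E$. So the summands of the second part are bounded. By (a), we may average them over all tuples at a cost of $o(1)$.

Two lags then agree with probability $O(1/H)$. Since $B\otimes B$ has operator norm at most one, the average of $B_{ii'}B_{kk'}$ over $\mathcal E\times\mathcal E$ is at most $1/|\mathcal E|$ in absolute value. The second part thus has average $O(m^2/\sigma)+o(1)\to0$. This contradicts Step 2.

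*Step 4: proof of* (L2). Suppose that $N\beta\ge c\sigma^2$ along a subsequence. By (L1) and Lemma 5(3), $v/(NH)$ is bounded away from zero. As $\beta\le v\le N$, it follows that $H$ is bounded, that $v\asymp\sigma\asymp\beta\asymp N$, and that $\kappa=O(\sqrt N)$.

Entries with $|B_{ij}|\le\varepsilon$ contribute at most $\varepsilon^2N$ to $\beta$. For small $\varepsilon$, there is therefore a set $\mathcal E$ of $\lceil c_1N\rceil$ ordered pairs $i\ne j$ on which $B_{ij}$ has one sign and $|B_{ij}|>\varepsilon$. Each index belongs to at most $2/\varepsilon^2$ of them. Take the configurations
$$\begin{pmatrix}\pi(n)&\pi(n')\\ \pi(n+1)&\pi(n'+1)\end{pmatrix}=\begin{pmatrix}i&j\\k&l\end{pmatrix},$$
where $n'>n+H+1$, and $(i,j)$ and $(k,l)$ are disjoint members of $\mathcal E$. Then (a) holds with $c_0=c_1^2/2$.

To check (b), note that a column has $N$ possible locations if neither of its positions is given, and $O(m)$ otherwise. A row has $O(N)$ possible pairs of values if neither of its positions is given, and $O(1)$ otherwise. Each free position costs a factor $O(1/N)$ in probability. The number of entirely free rows and columns never exceeds the number of free positions, so (b) follows.

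Each configuration contributes $2NB_{ij}B_{kl}/\sigma\ge c_2>0$ to $W_F$. Every other summand of $W_F$ is bounded by $C|d_i|$, or by $C|B_{ii'}|$ with $i$ and $i'$ from different configurations. These have averages $O(\sqrt{\kappa/N})$ and $O(\sqrt v/N)$, which tend to zero. The average of $W_F$ is thus at least $c_2m-o(1)$, again contradicting Step 2. ∎

**Proof of Theorem 2.** The assumptions give $v\sim q$, $\sigma\sim q\sqrt{2H}$ and $L(0)\to0$. By Theorem 1, $W_N\to\mathcal N(0,1)$. Next, $\mu_N-q^2Ha_N=O(q^2H/N)=o(\sigma)$. Finally, Lemma 5(6) gives $Ee_N^2/\sigma^2\le C(H^2\kappa/N+H^3q/N^4)\to0$. ∎

**Proof of Theorem 3.** Now take $\tau=\sqrt2\,v$, so that $W_N^\circ=V(B)+Z(B)$. Choose $\varepsilon_N\to0$ such that the leverages with $NP_{ii}^2>\varepsilon_Nq$ have sum $o(q)$. The others have sum at most $\sqrt{\varepsilon_NqN}$. Hence $q=o(N)$ and $v\sim q$.

Let $\chi$ be the diagonal matrix indicating the indices with $NP_{ii}^2\le\varepsilon_Nq$. Put
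$$P'=J\chi P\chi J,\qquad A=P'-\frac{\operatorname{tr}P'}{N-1}J.$$
The matrices $A$ and $B$ are the orthogonal projections of $\chi P\chi$ and $P$ onto the space of centered matrices with trace zero. Therefore $\|A-B\|\le2\|(\mathrm{Id}-\chi)P\|=o(\sqrt q)$, and $v_A\sim v$. By bilinearity, Lemma 1 and the table of weights,
$$\|V(A)-V(B)\|_2\le C\|A-B\|\sqrt v/\tau\to0.$$

The matrix $P'$ is a positive semidefinite contraction, and $\sqrt{P'_{ii}}\le\sqrt{\chi_{ii}P_{ii}}+N^{-1/2}$. So $A$ has operator norm at most one. Its entries and its row sums of squares $\rho_i$ are all bounded by some $b_N=o(\sqrt{q/N})$. Consequently,
$$\kappa_A\le Nb_N^2=o(q),\qquad\alpha_A\le b_Nv_A,\qquad N\beta_A\le Nb_N^2v_A=o(q^2).$$
Lemmas 4 and 2 give $V(A)\to\mathcal N(0,1)$. Also $\sqrt\kappa\le\sqrt{\kappa_A}+\|A-B\|=o(\sqrt q)$. So $\alpha_B=o(v^2)$, and $Z(B)\to0$ by Lemma 4. ∎

## Appendix B. Proof of Theorem 4 and Proposition 1

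The next lemma replaces perturbation bounds for individual eigenfunctions. It measures the error of the sample covariance in the ridge-weighted norm familiar from regularized regression, see [3].

**Lemma 7.** *Under $H_0$ and Assumption 2, $E(p-q)\le Cp^2/N$ and $E\sum_nP_{nn}^2\le Cp^2/N$.*

*Proof.* Assume $E\mathbf X_n=0$. Let $c(w)$ and $\hat c(w)$ be the variance and the sample variance of $\langle\mathbf X_n,w\rangle$. Put $l(w)=\sum_i\lambda_{i,p(i)}\|w_i\|^2$. Equip $(L^2)^I$ with the squared norm $c+l$, and let $\zeta_n$ represent the functional $\langle\mathbf X_n,\cdot\rangle$ in this norm. Let
$$s_i=\sum_j\frac{\lambda_{i,j}}{\lambda_{i,j}+\lambda_{i,p(i)}}.$$
By (c), $\sum_is_i\le Cp$. By (b), $E|\zeta_n|^2\le K\sum_is_i$. By (a) and Minkowski's inequality, $E|\zeta_n|^4\le Cp^2$.

The operator representing $\hat c-c$ therefore has expected squared Hilbert–Schmidt norm at most $Cp^2/N$. The same argument for the $i$th series alone gives the bound $Cs_i^2/N$.

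Let $\delta=1/(7K)$, and discard the eigenvectors of these operators whose eigenvalues exceed $\delta$ in modulus. We obtain a subspace $\mathcal W\subset(L^2)^I$ of codimension $m$, and subspaces $\mathcal W_i\subset L^2$ of codimensions $m_i$, on which
$$|\hat c-c|\le\delta(c+l).$$
Moreover, $E(m+\sum_im_i)\le Cp^2/N$.

On the span of the first $p(i)$ population components of series $i$, we have $c\ge l$. On its intersection with $\mathcal W_i$, therefore, $\hat c\ge(1-2\delta)l$. By the minimax principle, the same inequality holds on the span of the first $p(i)-m_i$ EFPCs. On the intersection of this span with $\mathcal W_i$, we get $(1-2\delta)l\le(1+\delta)c+\delta l$, and so $l\le2c$.

Take the direct sum of these intersections over $i$, and intersect it with $\mathcal W$. The result is a subspace $\mathcal V'\subset\widehat{\mathcal V}$ of codimension at most $m+2\sum_im_i$. On $\mathcal V'$, (b) gives $l\le2Kc$, and hence $\hat c\ge\delta(c+l)$. The hat matrix $P'$ of $\mathcal V'$ thus has rank $\dim\mathcal V'$, and
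$$P'_{nn}=\sup_{w\in\mathcal V'}\frac{\langle\mathbf X_n-\bar{\mathbf X},w\rangle^2}{N\hat c(w)}\le\frac{|\zeta_n-\bar\zeta|^2}{\delta N}.$$
Since $P-P'$ is a projection of rank at most $m+2\sum_im_i$, both claims follow. ∎

**Proof of Theorem 4.** In parts (i) and (ii), Lemma 7 gives $q/p\to1$ and $\kappa\le\sum_nP_{nn}^2=O_P(p^2/N)$. Part (i) now follows from Theorem 2. For part (ii), the expression in Theorem 3 is at most
$$q^{-1}\sqrt{N/(\varepsilon q)}\sum_nP_{nn}^2=O_P(\sqrt{p/N}).$$

For part (iii), let $O$ be an orthogonal matrix fixing $\mathbf 1$. Replacing $\mathbf X_n$ by $\sum_mO_{nm}\mathbf X_m$ preserves both the law of the sample and the sample covariance operator. It replaces $B$ by $OBO^\top$. So we may apply an independent Haar distributed $O$.

For a unit vector $x\perp\mathbf 1$, $O^\top x$ is distributed as $\xi/|\xi|$, with $\xi$ standard normal in $\mathbf 1^\perp$. Since $\operatorname{tr}B=0$,
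$$E[(x^\top OBO^\top x)^4\mid B]=\frac{E[(\xi^\top B\xi)^4\mid B]}{E|\xi|^8}\le\frac{Cv^2}{N^4}.$$
By polarization, $E[B_{ij}^4\mid q]\le Cv^2/N^4$ for all $i,j$. Hence $N\beta/v^2$ and $N\kappa^2/v^2$ are $O_P(1/N)$, and (L1) and (L2) hold.

If $H$ is fixed and $q/N\to c<1$, then $\sigma/(q\sqrt{2H})\to1-c$ and $e_N=o_P(\sigma)$. Also $\mu_N-q^2Ha_N=q^2H/N+O(1)$. This proves (3). ∎

**Proof of Proposition 1.** Let $\bar x$ be the mean of the uncentered scores, and put $b=\widehat{\mathbf C}_0^{-1/2}\bar x$. We first show that in both cases $p=o(\sqrt N)$ and
$$\Pr(q=p)\to1,\qquad\sqrt N\kappa/p\overset P\to0,\qquad\sqrt N|b|^2\overset P\to0.\tag{7}$$

Under Assumption 2, the proof of Lemma 7 applies equally to EFPCs computed without centering. For $p=o(\sqrt N)$ it gives $\mathcal V'=\widehat{\mathcal V}$ with probability tending to one. Then $|b|^2\le|\bar\zeta|^2/\delta=O_P(p/N)$, and (7) follows.

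Under the assumptions of KRW, put $R=I/\gamma_p$. Their Lemma 1 states that $p\le M^{1/2}R$. All eigenvalue gaps are at most $M^{1/2}$, so $\Gamma_N\ge4p^2/M$. Condition (1) thus gives $R=o(N^{1/6})$, and hence $p=o(N^{1/6})$.

Their Lemma 5(4) states that the uncentered sample covariance matrix of the scores is within $O_P(IN^{-1/2}\Gamma_N^{1/2})$ of its population version. By (1), this is $o_P(\gamma_p)$. Also $|\bar x|^2=O_P(I/N)=o_P(\gamma_p)$. So $\widehat{\mathbf C}_0\succeq(\gamma_p/2)\mathrm{Id}$ with probability tending to one. It follows that $\kappa=O_P(R^2/N)$ and $|b|^2=O_P(R/N)$, which gives (7).

By (7) and Theorem 2, $(\widehat Q_N-p^2H)/(p\sqrt{2H})\to\mathcal N(0,1)$. It remains to remove the centering.

Use coordinates in which $\widehat{\mathbf C}_0=\mathrm{Id}$. The centered scores then sum to zero and have norms at most $\sqrt N$. Adding $b$ to each of them changes $\widehat{\mathbf C}_h$ by at most $|b|^2+2H|b|/\sqrt N$, and changes $\widehat{\mathbf C}_0$ to $\mathrm{Id}+bb^\top$. As $\widehat Q_N^{1/2}=O_P(p)$,
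$$\big|(\widehat Q_N^0)^{1/2}-\widehat Q_N^{1/2}\big|=O_P\big(\sqrt N|b|^2+|b|+p|b|^2\big)=o_P(1).$$
Hence $\widehat Q_N^0-\widehat Q_N=o_P(p)$. ∎
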